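# Wake metamorphoses of a resonantly driven polariton fluid: end of the cascade and instability of near-critical flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bistable, resonantly driven polariton fluid flowing past an obstacle switches between a high-density and a low-density wake as the obstacle is raised. An asymptotic theory for wide obstacles predicts an unending series of such transitions. We treat the full one-dimensional equation rigorously. At large velocity, for any fixed obstacle width, a stationary flow exists at every obstacle height. The critical heights obey a quantization rule, and the series stops when the barrier reaches the kinetic energy of the flow. We also prove that, under an explicit condition, the flows closest to a transition are unstable. They carry a long plateau of intermediate density, and their number of unstable modes grows in proportion to its length.

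## I. Introduction

A polariton fluid sustained by a quasi-resonant laser has its phase tied to the drive and can be bistable [2]. Its response to an obstacle therefore differs from that of a conservative condensate, whose one-dimensional flow sheds solitons above a critical velocity [3].

Hakim, Pigeon and Aftalion [1] found in simulations that the driven flow instead changes abruptly between stationary profiles. At each such "metamorphosis", the wake lies in the unstable state of intermediate density. They explained this by a formal reduction to a planar system, valid when the obstacle width and the velocity both tend to infinity. The reduction gives infinitely many critical amplitudes, in arithmetic progressions. Two of their observations fall outside it: a band of high-density wakes terminates as the velocity is lowered, and the flow can be time-dependent in a very narrow interval next to a transition. Wärnegård and Du [4] have since mapped critical parameters and used the intermediate wake to launch solitons in two dimensions. We know of no proof that the transitions exist in the full equation.

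Here we give such a proof and obtain two results that the reduction cannot give. Theorem 1 locates and counts the transitions for barriers comparable to the kinetic energy, with no slow-variation assumption, and shows where they stop. Theorem 2 shows that near-critical flows are unstable for the parameters of Ref. [1]. Both rest on the backward-propagating wave, which the reduction discards.

## II. The generalized Gross-Pitaevskii equation and its phase plane

In the dimensionless variables of Ref. [1], the field obeys

$$\partial_\tau\phi+k\phi'=\tfrac i2\phi''-iU(y)\phi+F(\phi),\qquad F(\phi)=[i(\delta-|\phi|^2)-1]\phi-if. \tag{1}$$

Primes denote $\partial_y$, $k>0$ is the velocity, $\delta$ the detuning and $f>0$ the drive. The obstacle is $U=ug(y)$ with $u\ge0$. We take $g\geq0$ to be $C^2$ and log-concave, with $\max g=g(0)=1$, and with $g,g',g''$ decaying faster than every exponential. This includes the Gaussians $e^{-y^2/\sigma^2}$.

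Homogeneous states have a density $\rho=|\phi|^2$ that solves

$$B(\rho):=[(\rho-\delta)^2+1]\rho=f^2. \tag{2}$$

We assume three distinct roots $\rho_L<\rho_I<\rho_H$, with states $\phi_L,\phi_I,\phi_H$. A *flow* is a bounded stationary solution of Eq. (1) that tends to $\phi_H$ as $y\to-\infty$. Its *wake* is its limit at $+\infty$. The flow and its amplitude $u$ are *critical* if the wake is $\phi_I$.

Set $s=y/k$, with a dot for $d/ds$. The planar system

$$\dot a=F(a) \tag{3}$$

has sinks $\phi_L,\phi_H$ and a saddle $\phi_I$. The stable manifold $\mathcal W$ of the saddle separates the two basins (Appendix A). We assume that neither $0$ nor $-\bar\phi_H$ lies on $\mathcal W$. Then $\mathcal W$ crosses the circle $|a|=|\phi_H|$ transversally at $m\ge2$ points,

$$e^{-i\theta_j}\phi_H,\qquad 0<\theta_1<\dots<\theta_m<2\pi .$$

This construction is due to Ref. [1]. For their values $\delta=6.2$, $f=3.2$, they find $m=2$, $\theta_1\simeq1.851$ and $\theta_2\simeq4.462$.

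Appendix A also proves the following robustness property.

**Lemma 1.** Let $a(s)$, $s\ge0$, stay in a fixed bounded set and satisfy $|\dot a-F(a)|\le\kappa$, with $\kappa$ small.

1. Eventually $a$ stays within $O(\kappa)$ of one equilibrium.
2. If $a(0)$ lies in a fixed compact subset of a basin, $a$ stays within $O(\kappa)$ of the exact orbit through $a(0)$.
3. If the equilibrium in (1) is $\phi_I$, then for all $s\ge0$, $a$ stays within $O(\kappa)$ of an exact orbit on $\mathcal W$.

## III. Flow past an obstacle: quantization and end of the cascade

Let $h=2u/k^2$ be the ratio of barrier height to kinetic energy. For $h<1$, define the phase lag

$$\Theta(u)=k\int_{-\infty}^{\infty}\Big[1-\sqrt{1-hg(y)}\Big]dy. \tag{4}$$

Fix a small $\eta>0$. We call *windows* the intervals of $u$ on which $|\Theta-\theta_j-2\pi n|<\eta$, for $n=0,1,\dots$ We write $\varepsilon=k^{-1}\ln k$.

**Theorem 1.** There is $k_1(\delta,f,g,\eta)$ such that the following hold for all $k\ge k_1$.

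(a) A flow exists for every $u\ge0$. Every flow has wake $\phi_H$, $\phi_I$ or $\phi_L$.

(b) Let $h\le1-\eta$. Outside the windows the flow is unique, and its wake is the sink of Eq. (3) that attracts $e^{-i\Theta}\phi_H$. Each window contained in this range holds exactly one critical amplitude $u^*$. Its critical flow is unique, and

$$\Theta(u^*)=\theta_j+2\pi n+O(\varepsilon). \tag{5}$$

(c) For $h\ge1+\eta$ there is no critical amplitude. Every flow has as its wake the sink that attracts $0$. This sink is $\phi_L$ if $\rho_L<1/3$.

The number of critical amplitudes with $h\le1-\eta$ is therefore

$$N=\frac{mk}{2\pi}\int\Big[1-\sqrt{1-(1-\eta)g}\Big]dy+O(1). \tag{6}$$

For a Gaussian obstacle,

$$\Theta=\frac{\sqrt\pi\,\sigma u}{k}\Big[1+\frac{u}{2\sqrt2\,k^2}+\dots\Big].$$

The first term reproduces the linear law of Ref. [1], which thus describes the part $u\ll k^2$ of the cascade. Higher up, the transitions crowd together, and they end at $u\simeq k^2/2$.

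For $m=2$ and small $\eta$, Eq. (6) gives $N\simeq0.40\,k\sigma$. Bands must therefore disappear as the velocity decreases, in qualitative agreement with Ref. [1]. Since $\rho_L\simeq0.2845$ there, the final wake has low density.

## IV. Analysis of the cascade: forward and backward waves

In this section $k$ is large. Unless stated otherwise, constants $C$ and $O(\cdot)$ terms are independent of $k$ and $u$.

### A. Bounds on all stationary solutions

Set $c=i\phi'/2k$, $a=\phi-c$ and $\psi=\phi e^{iky}$. Then $\psi'=ik(a-c)e^{iky}$, so $a$ and $c$ are the forward and backward waves. The stationary equation is exactly

$$\dot a=F(a+c)-iU(a+c),\qquad \dot c=-2ik^2c-\dot a, \tag{7}$$

or equivalently

$$\psi''+(k^2-2U)\psi=2\mathcal N,\qquad \mathcal N=(|\psi|^2-\delta-i)\psi+fe^{iky}. \tag{8}$$

The density satisfies

$$\tfrac12\rho''=|\psi'|^2+(2U-k^2-2\delta+2\rho)\rho+2f\,\mathrm{Re}\,\phi. \tag{9}$$

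For a bounded solution, the maximum principle gives $\rho\le k^2/2+\delta+1$. Equation (8) then shows that $\phi'$ is bounded too. To obtain bounds that do not grow with $k$, we introduce

$$J=|a|^2-|c|^2=\rho-2\,\mathrm{Re}(\bar c\phi),\qquad Z=\mathrm{Im}(\bar c\phi),$$

$$K=\tfrac14\rho^2-\tfrac12\delta\rho+f\,\mathrm{Re}\,\phi,\qquad M=\rho^2+(U-\delta)\rho+f\,\mathrm{Re}\,\phi,$$

$$P=J+Z/k^2,\qquad Q=|c|^2-(K+Z)/k^2 .$$

Using Eq. (7) and $\dot\phi=-2ik^2c$, direct differentiation gives

$$\begin{aligned}\dot J&=-2\rho-2f\,\mathrm{Im}\,\phi,\\ \dot Z&=2k^2[\mathrm{Re}(\bar c\phi)-|c|^2]-M,\\ \dot Q&=2|c|^2+M/k^2-2UZ.\end{aligned} \tag{10}$$

Since $\dot J\le f^2-\rho$, the first two identities give $\dot P\le f^2-J-2|c|^2-M/k^2$. The third gives $\dot Q-Q=|c|^2+(M+K+Z)/k^2-2UZ$. We absorb the terms in $Z$ using $|Z|\le|c|\sqrt\rho$ and the quartic growth of $M$ and $K$ in $|\phi|$. This yields

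$$\dot P\le-P+C\ \ \text{everywhere},\qquad \dot Q\ge Q-C/k^2\ \ \text{where }U\le k^{-2}. \tag{11}$$

*Downstream.* Let $U\le k^{-2}$ for $y\ge y_+$. As $P$ and $Q$ are bounded, Eq. (11) forces $P\le C$ everywhere and $Q\le C/k^2$ for $y\ge y_+$. Combining the latter with $K\le\rho^2/4+C$ and $\rho\le k^2/2+\delta+1$ gives $|c|^2\le\frac2{15}\rho+C/k^2$. Hence $J\ge\rho/4-C/k^2$, and $P\le C$ now bounds $\rho$. Using $Q\le C/k^2$ once more,

$$\rho\le C,\qquad |c|\le C/k,\qquad \rho\le4J+C/k^2\qquad(y\ge y_+). \tag{12}$$

In particular $\dot a=F(a)+O(1/k)$ on this half-line.

*Upstream.* Suppose that $U\le k^{-2}$ and $Q\le\kappa^2$ on an interval, where $1/k\le\kappa\ll1$. Suppose also that $\phi$ equals or tends to $\phi_H$ at its left end. As long as $|\phi-\phi_H|\le1$, the definition of $Q$ gives $|c|\le C\kappa$, and Lemma 1(2) keeps $a$ within $C\kappa$ of $\phi_H$. By continuity,

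$$|\phi-\phi_H|+|c|\le C\kappa\quad\text{on the whole interval}. \tag{13}$$

### B. Existence of flows

We need one more lemma, proved in Appendix B.

**Lemma 2.** There is $\nu>0$, independent of $k$, such that a bounded stationary solution on $\mathbb R$ with $U=0$ is constant if $a$ stays within $\nu$ of an equilibrium.

Taking limits of translates shows that a solution which stays this close to an equilibrium for large $|y|$ converges to it. With Eq. (12) and Lemma 1(1), this proves that every flow has one of the three wakes.

To construct flows, consider for $0\le t\le1$ the problem

$$-\tfrac12\phi''-ik\phi'+(1-t)k^2\phi+t[(U+\rho-\delta-i)\phi+f]=0,$$

with $\phi(-R)=\phi_H$ and $\phi'(R)=0$. At a maximum of $\rho$ other than $y=-R$, the computation leading to Eq. (9) gives

$$(1-t)k^2+t(\rho-\delta-f/\sqrt\rho)\le k^2/2 .$$

Thus $\rho\le k^2/2+\delta+1$ for all $t$. At $t=0$ the problem is linear and uniquely solvable. By Leray-Schauder continuation [5], at $t=1$ there is a compact connected set of solutions $(u,\phi)$ covering any prescribed interval $[u_1,u_2]$.

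These solutions and their derivatives are bounded independently of $R$. Integrating the inequality for $Q$ towards the left gives $Q\le C/k^2$ on $[-R,-Y]$, where $Y$ depends on $k$ and $u_2$ but not on $R$. So Eq. (13) holds there with $\kappa=O(1/k)$.

Now let $R\to\infty$ in the topology of locally uniform convergence. A subsequence of the connected sets converges in the Hausdorff sense to a compact connected set $\mathcal C$ that covers $[u_1,u_2]$. Its elements are flows, by Eq. (13) and Lemma 2. This proves (a).

### C. Below the top of the barrier

Let $h\le1-\eta$ and $\ell=\ln k$. For $|y|\ge\ell$, $U$ is smaller than any power of $1/k$. For $|y|\le\ell$ we use the Liouville variables

$$p=\sqrt{1-hg},\qquad \xi=y-\int_{-\infty}^y(1-p)\,dy',\qquad \chi=\sqrt p\,\psi .$$

Equation (8) becomes $\chi_{\xi\xi}+k^2\chi=\mathcal V\chi+2p^{-3/2}\mathcal N$, where $\mathcal V=p^{-1/2}(p^{1/2})_{\xi\xi}$ is bounded. Define $\alpha_\pm$ by

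$$\chi=\alpha_+e^{ik\xi}+\alpha_-e^{-ik\xi},\qquad \chi_\xi=ik(\alpha_+e^{ik\xi}-\alpha_-e^{-ik\xi}).$$

They satisfy

$$\alpha_\pm'=\mp\frac{ip}{2k}\big(\mathcal V\chi+2p^{-3/2}\mathcal N\big)e^{\mp ik\xi}.$$

For bounded $\alpha_\pm$, the right side and its derivatives in $\alpha_\pm$ are $O(1/k)$. Its derivative in $h$ is $O(1)$. Since $d\Theta/dh\ge\frac k2\int g$, its derivative in $\Theta$ is also $O(1/k)$. Integration over the length $2\ell$ gives

$$a(\ell)=e^{-i\Theta}a(-\ell)+O(\varepsilon),\qquad c(-\ell)=e^{i(4k\ell-\Theta)}c(\ell)+O(\varepsilon), \tag{14}$$

where the arguments are values of $y$. The remainders are functions of $a(\ell),c(\ell),\Theta$, and their first derivatives are $O(\varepsilon)$ as well.

We apply this to an arbitrary flow, starting downstream. Equations (12) and (14) give $|a(-\ell)|\le C$ and $|c(-\ell)|\le C\varepsilon$, so $Q(-\ell)\le C\varepsilon^2$. By Eq. (11) this bound persists for all $y\le-\ell$. Equation (13) then gives $a=\phi_H+O(\varepsilon)$ upstream, and therefore

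$$a(\ell)=e^{-i\Theta}\phi_H+O(\varepsilon). \tag{15}$$

Outside the windows, Lemma 1(2) identifies the wake. For a critical flow, Lemma 1(3) and the transversality of $\mathcal W$ to the circle give Eq. (5).

Next take the connected set $\mathcal C$ over a closed window. The flows with wake $\phi_H$ form an open subset, because they reach a trapping neighborhood of $\phi_H$ at a finite $y$. The same holds for $\phi_L$. The two ends of the window have different wakes, so both subsets are nonempty. By connectedness, $\mathcal C$ contains a critical flow. The uniqueness statements in (b) are proved in Appendix B.

### D. Above the top of the barrier

Let $h\ge1+\eta$, and choose $y_1>0$ with $hg(y_1)=1+\eta/2$. Then $y_1\ge d$ for some $d>0$ that depends only on $g$ and $\eta$. On $[y_1-d,y_1]$ we have $2U-k^2\ge\eta k^2/2$, so Eq. (9) gives

$$\tfrac12\rho''\ge|\psi'|^2+\tfrac14\eta k^2\rho+2\rho^2-C .$$

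Multiply by $\zeta^4$, where $\zeta$ is a smooth cutoff supported in this interval, and integrate by parts. Since $|(\zeta^4)''|\rho\le\zeta^4\rho^2+C$, we obtain

$$\int\zeta^4(|\psi'|^2+k^2\rho)\,dy\le C .$$

As $J=\mathrm{Im}(\bar\psi\psi')/k$, it follows that $|J|\le C/k^2$ at some point of the interval.

Log-concavity gives $hg(y)\le(1+\eta/2)\,g(y-y_1)$ for $y\ge y_1$. We may therefore take $y_+=y_1+\ell$, however large $h$ is. Because $\dot J\le f^2/2$, we have $J(y_+)\le C\varepsilon$. Equation (12) then gives $a(y_+)=O(\sqrt\varepsilon)$, and Lemma 1(2) identifies the wake.

Finally, $w=a-\phi_L$ satisfies along Eq. (3)

$$\frac{d|w|}{ds}\le-|w|\big[1-\sqrt{\rho_L}\,(2\sqrt{\rho_L}+|w|)\big].$$

At $a=0$ we have $|w|=\sqrt{\rho_L}$, so $0$ is attracted to $\phi_L$ when $3\rho_L<1$. This completes the proof of Theorem 1.

## V. Near-critical flows: instability of long plateaus

### A. The unstable modes

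Near a transition, the flows of Ref. [1] consist of the critical flow, a long plateau at $\phi_I$, and a front. We formalize this for an arbitrary velocity $k>0$.

Let $\phi^*$ be a critical flow with amplitude $u^*$. Let $\phi^{\rm f}$ be a stationary front of the equation with $U=0$, going from $\phi_I$ to $\phi_H$ or $\phi_L$. If it ends at $\phi_L$, we assume $\rho_L<1$. A *plateau sequence* consists of flows $\phi_n$, with amplitudes $u_n\to u^*$ and lengths $L_n\to\infty$, such that

$$\sup_{y\le L_n/2}|\phi_n-\phi^*|+\sup_{y\ge L_n/2}|\phi_n(y)-\phi^{\rm f}(y-L_n)|\to0. \tag{16}$$

Perturbations with growth rate $\lambda$ obey

$$\lambda w_1=\tfrac i2w_1''-kw_1'+[i(\delta-U-2\rho)-1]w_1-i\phi^2w_2, \tag{17}$$

together with the equation obtained by $w_1\leftrightarrow w_2$, $i\to-i$, $\phi\to\bar\phi$. About a homogeneous state, modes $e^{qy}$ satisfy

$$d_\rho(\lambda,q):=(\lambda+1+kq)^2+(q^2/2-\beta)^2-\rho^2=0,\qquad\beta=2\rho-\delta. \tag{18}$$

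Order the four roots for $\rho=\rho_I$ by increasing real part, and set $\Lambda(\lambda)=\mathrm{Re}(q_3+q_4)$.

**Theorem 2.** For any plateau sequence, let $\mathcal M_n$ count the eigenvalues of $\phi_n$ with multiplicity. In the half-plane $\mathrm{Re}\,\lambda>0$,

$$\mathcal M_n/L_n\to\nabla^2\Lambda/2\pi \tag{19}$$

in the sense of distributions. The limit is nonzero if

$$|B'(\rho_I)|\,(k^2-2\rho_I+\delta)\ge3k^2. \tag{20}$$

In that case, for large $n$, the flow $\phi_n$ has at least $\mathrm{const}\times L_n$ unstable eigenvalues.

These flows are then nonlinearly unstable in $H^1$. Indeed, the linearized operator generates a $C_0$ semigroup and the nonlinear remainder is quadratic, and in this setting spectrum in the right half-plane implies nonlinear instability [6].

The values of Ref. [1] are $\rho_I\simeq5.219$ and $B'(\rho_I)\simeq-8.276$. Condition (20) then holds for every $k\ge2.6$. This includes both velocities, $2.75$ and $6.4$, at which they studied the plateau.

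The limit (19) is carried by the set $\mathrm{Re}\,q_2=\mathrm{Re}\,q_3$, the absolute spectrum of Sandstede and Scheel [7]. Accumulation of eigenvalues on this set is known for glued fronts under nondegeneracy hypotheses [8]. Such hypotheses matter: for a triangular system, a front can be stable despite an unstable absolute spectrum [9]. The new step here is to prove nondegeneracy for every critical flow and every front, without knowing their profiles.

*Proof of Theorem 2.* For imaginary $q$, Eq. (18) gives

$$\mathrm{Re}\,\lambda\le-1+\mathrm{Re}\sqrt{\rho^2-(|q|^2/2+\beta)^2}.$$

The right side is negative when $\rho<1$. It is also negative for $\rho_H$, where $\beta>0$ and $\rho^2-\beta^2=1-B'<1$. For $\mathrm{Re}\,\lambda>0$, each end state therefore has two roots on either side of the imaginary axis, as it does for large $\lambda$.

Write Eq. (17) as a first-order system in $\mathbb C^4$, which is traceless, and work in a small disc of the right half-plane. Represent the planes of solutions that decay at $\mp\infty$ by bivector solutions $\Omega_n^\mp(y)$, holomorphic in $\lambda$. The Evans function $\mathcal D_n=\Omega_n^-\wedge\Omega_n^+$ is independent of $y$, and its zeros are the eigenvalues, with multiplicity [10].

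Exponential dichotomies persist under uniformly small perturbations [10]. By Eq. (16), we can thus normalize so that $\Omega_n^-(y)$ and $\Omega_n^+(L_n+y)$ converge, locally uniformly, to the corresponding nonzero bivectors $\Omega^-$ of $\phi^*$ and $\Omega^+$ of $\phi^{\rm f}$. Gronwall's inequality gives $|\mathcal D_n|\le Ce^{CL_n}$, where constants may now depend on $k$.

Let $v_j$ be the eigenvector for $q_j$. Appendix C shows that, for almost every $\lambda$, the roots are simple, $\mathrm{Re}\,q_2<\mathrm{Re}\,q_3$, and

$$\begin{aligned}\Omega^-&\sim l\,e^{(q_3+q_4)y}\,v_3\wedge v_4&&(y\to+\infty),\\ \Omega^+&\sim r\,e^{(q_1+q_2)y}\,v_1\wedge v_2&&(y\to-\infty),\end{aligned}\qquad lr\neq0. \tag{21}$$

Fix such a $\lambda$ and a small $\kappa>0$. For large $Y$, and then large $n$, the coefficients on $[Y,L_n-Y]$ are as close as we wish to those of $\phi_I$. The cone of opening $\kappa$ about $v_3\wedge v_4$ is then invariant forward in $y$, and the cone about $v_1\wedge v_2$ is invariant backward. Since $\sum q_j=0$, the growth rate in both cones is $\Lambda+O(\kappa)$.

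By Eq. (21), $\Omega_n^-(Y)$ and $\Omega_n^+(L_n-Y)$ lie in these cones. The wedge of vectors from the two cones is comparable to the product of their norms. Hence $L_n^{-1}\ln|\mathcal D_n|\to\Lambda$ almost everywhere.

These functions are subharmonic and uniformly bounded above. Such a sequence either tends to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$ [11]. The convergence therefore holds in $L^1_{\rm loc}$, and taking Laplacians gives Eq. (19). (This way of counting zeros is classical for Toeplitz matrices [12].)

It remains to use Eq. (20), which implies $\mu:=k^2-2\rho_I+\delta>0$. With $B'=B'(\rho_I)<0$, the polynomial

$$4d_{\rho_I}(0,q)=q^4+4\mu q^2+8kq+4B'$$

is convex and negative at $q=0$. It has two real roots and a complex pair, whose real part we call $x$. Factor it as $(q^2-2xq+n_1)(q^2+2xq+n_2)$, with $n_1>0>n_2$. Then

$$n_1+n_2=4\mu+4x^2,\qquad x(n_1-n_2)=4k,\qquad n_1n_2=4B'.$$

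It follows that $0<x<k/\mu$ and $xn_1<4k$. Therefore $3x^2n_1<12k^2/\mu\le-n_1n_2$, that is, $3x^2+n_2<0$. So $x$ lies strictly between the two real roots.

For small real $\lambda$, the roots $q_2,q_3$ are thus complex conjugates. Near such a point, $\Lambda$ is the maximum of two harmonic functions that agree on the real axis. They are not identical, because no difference of roots is constant (Appendix C). Hence $\Lambda$ is not harmonic there. ∎

### B. Application to the cascade

At large $k$, the mechanism can be read off Eq. (18). Two forward roots satisfy $kq\to-\lambda-1\pm\sqrt{1-B'}$. The two backward roots, near $\pm2ik$, satisfy $k\,\mathrm{Re}\,q\to1+\mathrm{Re}\,\lambda$. Hence

$$k\Lambda\to\max\big\{2(1+\mathrm{Re}\,\lambda),\ \sqrt{1-B'(\rho_I)}\big\}.$$

Eigenvalues accumulate near the line $\mathrm{Re}\,\lambda=\frac12\sqrt{1-B'(\rho_I)}-1$ when it lies in the right half-plane, which happens exactly when $B'(\rho_I)<-3$. For the parameters of Ref. [1], the growth rate is about $0.52$.

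Physically, a perturbation is amplified along the plateau, reflected by the front, and returned to the obstacle by the backward wave. The loop has net gain when the growth rate of $\phi_I$ exceeds the polariton loss rate. This is a global instability of the kind described by Kulikovskii [13].

**Corollary.** Let $B'(\rho_I)<-3$ and let $k$ be large. Each critical flow of Theorem 1(b) is a locally uniform limit of unstable flows with wake $\phi_H$. If $\rho_L<1$, it is also such a limit of unstable flows with wake $\phi_L$.

*Proof.* Condition (20) holds for large $k$, so we need only construct plateau sequences. In the connected set $\mathcal C$ of Sec. IV C, the flows with wake $\phi_H$ have a boundary point. It belongs to neither open subset, so it is the critical flow $\phi^*$. Take such flows $\phi_n\to\phi^*$.

Fix $Y$ beyond which $|a^*-\phi_I|<\nu/2$. Let $L_n>Y$ be the first point at which $|a_n-\phi_I|=\nu$. Then $L_n\to\infty$. Along a subsequence, $\phi_n(L_n+\cdot)$ converges locally to a nonconstant solution $\phi^{\rm f}$ with $U=0$.

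By Lemma 2, $\phi^{\rm f}$ tends to $\phi_I$ at $-\infty$. It cannot also do so at $+\infty$, since Lemma 1(3) would then keep it within $O(1/k)$ of $\phi_I$ throughout. It therefore ends at a sink. This sink traps $\phi_n$ too, so it is $\phi_H$.

If Eq. (16) failed, it would fail at points receding from both $0$ and $L_n$. Translates centered at these points would converge to a solution contradicting Lemma 2. The argument for $\phi_L$ is the same. ∎

## VI. Conclusion

At large velocity, the metamorphoses of Ref. [1] occur in the full equation for obstacles of any fixed width. They are governed by the phase lag (4), and they stop at the top of the barrier. When Eq. (20) holds, flows with a sufficiently long intermediate plateau are unstable, whichever wake they have. A transition then cannot be crossed through stable stationary states with an ever longer plateau.

This instability is a natural candidate for the time-dependent interval seen in Ref. [1]. We have not shown that the two coincide. At $k=2.75$, the existence of plateau sequences rests on their simulations. Theorem 2 also gives no threshold length, so it is compatible with the steady plateaus of moderate length that they observed.

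Three questions remain open. We have no numerical value for $k_1$. In the crossover $|h-1|<\eta$ we prove that flows exist but do not count transitions. Finally, the stability of the flows outside the windows is still supported only by simulation.

## Appendix A: The planar dynamics

The field $F$ has divergence $-2$, and its Jacobian determinant at an equilibrium is $B'(\rho)$. This gives two sinks and a saddle, and excludes periodic orbits and homoclinic loops. Moreover,

$$\frac{d|a|^2}{ds}=-2|a|^2-2f\,\mathrm{Im}\,a,$$

so $|a|$ decreases when $|a|>f$. By the Poincaré-Bendixson theorem, every forward orbit converges to an equilibrium, and both unstable branches of the saddle end at sinks. Both stable branches escape to infinity in backward time. Thus $\mathcal W$ divides the plane into two components, which are the two basins.

The basin of $\phi_L$ is invariant under an area-contracting flow, so it is unbounded. It contains a point inside the circle $|a|=|\phi_H|$, hence it meets this circle. The circle also contains $\phi_H$, so it meets $\mathcal W$ at least twice. The radial velocity vanishes on the circle only at $\phi_H$ and $-\bar\phi_H$. All the intersections are therefore transversal, and they are finite in number.

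To prove Lemma 1, fix small neighborhoods of the equilibria. By compactness, every exact orbit from the bounded set enters one of them within a uniform time. By Gronwall's inequality, $a$ does too.

Near a sink, variation of constants shows that $a$ is trapped and stays $O(\kappa)$-close to the exact orbit. Near the saddle, choose the entry neighborhood much smaller than an exit neighborhood. If $a$ exits, it does so close to the unstable manifold and is carried to a sink. If it never exits, variation of constants, with the unstable component integrated from $+\infty$, places it within $O(\kappa)$ of an orbit on the local stable manifold. Gronwall's inequality extends these estimates over the bounded initial time.

## Appendix B: Uniqueness estimates

We work where $|a|\le C$ and $|c|\le C\varepsilon$, with either $U=0$ or $|y|\ge\ell$ and $h\le1-\eta$. We have

$$F(a+c)=F(a)+[i(\delta-2|a|^2)-1]c-ia^2\bar c+O(|c|^2).$$

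The change of variable

$$b=c-\frac{iF(a)}{2k^2}-\frac{a^2\bar c}{4k^2}$$

removes the terms $F(a)$ and $a^2\bar c$ from the second equation (7). It gives

$$\dot a=F(a)+r_1,\qquad \dot b=[1-i(2k^2+\delta-2|a|^2)]\,b+r_2 .$$

Here $r_1,r_2$ and their first derivatives in $(a,b,\Theta)$ are $O(\varepsilon)$, except that $\partial_br_1=O(1)$. Equation (14) holds with $b$ in place of $c$.

Consider two solutions. Let $D=\sup|\Delta a|$ and $E=\sup|\Delta b|$ measure their difference over the region considered, and let $T=|\Delta\Theta|$. Then

$$\frac{d}{ds}|\Delta b|\ge|\Delta b|-C\varepsilon(D+E+T).$$

Integrate from $+\infty$, using Eq. (14) to cross the obstacle if there is one. This gives

$$E\le C\varepsilon(D+T). \tag{B1}$$

*Proof of Lemma 2.* With $U=0$, Eq. (12) holds on the whole line. Compare the solution with the equilibrium $\phi_j$, taking $T=0$. By Eq. (B1),

$$\Delta\dot a=F'(\phi_j)\Delta a+O(D^2+\varepsilon D),$$

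where $F'$ is the real Jacobian. This matrix is hyperbolic and $\Delta a$ is bounded on $\mathbb R$. Hence $D\le C(\nu+\varepsilon)D$, so $D=0$ for small $\nu$ and $\varepsilon$.

*Uniqueness in Theorem 1(b).* Take two flows that either have the same amplitude outside the windows, or are both critical in the same window. By Sec. IV C and Lemma 1, both are $O(\varepsilon)$-close to $\phi_H$ upstream and to a single exact orbit $a_0$ downstream. This orbit starts on the circle.

Upstream, Eq. (B1) and the stability of $\phi_H$ give $|\Delta a|\le C\varepsilon(D+T)$. Equation (14) then gives

$$\Delta a(\ell)=-ia_0(\ell)\,\Delta\Theta+O\big(\varepsilon(D+T)\big). \tag{B2}$$

Downstream, $\Delta\dot a=F'(a_0)\Delta a+O(\varepsilon(D+T))$.

In the first case $T=0$ and $a_0$ tends to a sink. The linear evolution decays exponentially, uniformly outside the windows. Thus $D\le C\varepsilon D$, and $D=0$.

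In the second case $a_0$ lies on $\mathcal W$. The linear equation has an exponential dichotomy on the half-line, with stable direction tangent to $\mathcal W$. Boundedness of $\Delta a$ forces the component of $\Delta a(\ell)$ normal to $\mathcal W$ to be $O(\varepsilon(D+T))$. It also gives $D\le C|\Delta a(\ell)|+C\varepsilon(D+T)$. The vector $ia_0(\ell)$ is tangent to the circle, hence transversal to $\mathcal W$. Equation (B2) therefore yields $D+T\le C\varepsilon(D+T)$, so $D=T=0$.

In both cases $E=0$ by Eq. (B1), and the flows coincide.

## Appendix C: The reflection amplitudes do not vanish

We prove Eq. (21) by analytic continuation in $\lambda$. The algebraic input is the following.

**Lemma 3.** Let $k>0$, and let $\rho\ne\tilde\rho$ be positive. The loops in the $\lambda$-plane that return each root of $d_{\tilde\rho}$ to itself permute the six unordered pairs of roots of $d_\rho$ transitively.

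*Proof.* With $z=\lambda+1$,

$$4d_\rho=q^4+4(k^2-\beta)q^2+8kzq+4(z^2+\beta^2-\rho^2).$$

Factoring this into two quadratics shows that the six sums $\Sigma=q_i+q_j$ are the solutions of

$$z^2=\mathcal R(X):=\frac{(X-4k^2)(X^2-8\beta X+16\rho^2)}{16X},\qquad X=\Sigma^2+4k^2 .$$

The function $\mathcal R$ has degree three. It behaves as $X^2/16$ at infinity and as $-4k^2\rho^2/X$ at zero. As a function of $\Sigma$ it has simple poles, so it is not a square. The sextic equation for $\Sigma$ is therefore irreducible over $\mathbb C(z)$. The monodromy group of $d_\rho$, which is its Galois group over $\mathbb C(z)$, is thus transitive on pairs. It must be $A_4$ or $S_4$. The same holds for $d_{\tilde\rho}$, whose splitting field we call $\tilde{\mathbb K}$.

The loops in the statement induce a normal subgroup. If this subgroup contains $A_4$, the lemma follows. Otherwise it lies in the Klein four-group, which fixes the three values of $X$. These values then belong to $\tilde{\mathbb K}$.

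The symmetry $(z,q)\to(-z,-q)$ shows that $\tilde{\mathbb K}$ is Galois over $\mathbb C(z^2)$, of degree $24$ or $48$. The fields $\mathbb C(X)$ and $\mathbb C(\tilde X)$ are cubic over $\mathbb C(z^2)$. They are fixed fields of Sylow 2-subgroups, and so they are conjugate. For a suitable choice of $\tilde X$ they coincide.

Then $\tilde X$ is a Möbius function of $X$, with $\tilde{\mathcal R}(\tilde X)=\mathcal R(X)$. Matching the double and simple poles gives $\tilde X=\alpha X$ with $\alpha^2=1$ and $\tilde\rho^2=\alpha\rho^2$. This contradicts $\rho\ne\tilde\rho$. ∎

As $z\to\infty$, the four roots behave as the four values of $(-4z^2)^{1/4}$. No difference $q_i-q_j$ is therefore constant. In particular, $\mathrm{Re}\,q_2<\mathrm{Re}\,q_3$ almost everywhere.

We next construct solutions that can be continued around such loops. Each homogeneous state is spatially hyperbolic at $\lambda=0$, because $\mathrm{Im}\,d_\rho(0,i\omega)=2k\omega$ and $d_\rho(0,0)=B'(\rho)\ne0$. So $\phi^*$ and $\phi^{\rm f}$ approach their limits exponentially.

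Consider one end of either profile, and let $\Gamma$ be the set of nonempty sums of the roots of $d_\rho(0,\cdot)$ that decay at this end. Repeated substitution in the variation-of-constants formula expands the profile in terms $y^je^{\gamma y}$ with $\gamma\in\Gamma$, up to a remainder smaller than any prescribed exponential. The potential decays too fast to contribute. The coefficients of Eq. (17) have an expansion of the same form.

Exclude the values of $\lambda$ at which, at either end, two roots coincide or differ by an element of $\Gamma$. The excluded set is discrete, since differences of roots are nonconstant algebraic functions and $\Gamma$ is locally finite. For a root $q$, choose the eigenvector $v_q=(w_1,w_2,qw_1,qw_2)$ with

$$w_1=-i\phi^2,\qquad w_2=z+kq-i(q^2/2-\beta).$$

There is then a unique solution of Eq. (17) with an expansion

$$W_q\sim e^{qy}\Big[v_q+\sum_{\gamma\in\Gamma}v_{q,\gamma}(y)\,e^{\gamma y}\Big],$$

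where the $v_{q,\gamma}$ are polynomials. Indeed, these polynomials are determined recursively, because $q+\gamma$ is not a root. After truncation at a sufficiently high order, the remainder solves a Volterra equation integrated from infinity, and is holomorphic in $\lambda$. The solution is unique because no nonzero solution decays faster than every exponential.

The four $W_q$ at each end form a basis. By uniqueness, continuation along a loop avoiding the excluded set permutes them exactly as it permutes the roots.

For $\phi^*$, the bivector $\Omega^-$ is proportional to the wedge of the two decaying upstream solutions, which belong to $\rho_H$. Expand this wedge in the downstream basis, which belongs to $\rho_I$:

$$\sum_{i<j}l_{ij}(\lambda)\,W_{q_i}\wedge W_{q_j}.$$

Suppose one coefficient $l_{ij}$ vanished on a disc. Continuation along the loops of Lemma 3 leaves the upstream wedge unchanged and carries $l_{ij}$, up to sign, to each of the other five coefficients. All six would then vanish, which is impossible. Each $l_{ij}$ therefore has only isolated zeros, and the dominant pair $(3,4)$ gives the first line of Eq. (21). The same argument, applied to $\phi^{\rm f}$ with the two ends exchanged, gives the second.

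## References

[1] V. Hakim, S. Pigeon and A. Aftalion, *Metamorphoses of the flow past an obstacle of a resonantly-driven bistable polariton fluid*, arXiv:2203.11351 (2022).

[2] I. Carusotto and C. Ciuti, Rev. Mod. Phys. **85**, 299 (2013).

[3] V. Hakim, Phys. Rev. E **55**, 2835 (1997).

[4] J. Wärnegård and Q. Du, arXiv:2612.28363 (2026).

[5] J. Leray and J. Schauder, Ann. Sci. Éc. Norm. Sup. **51**, 45 (1934).

[6] J. Shatah and W. Strauss, Contemp. Math. **255**, 189 (2000).

[7] B. Sandstede and A. Scheel, Physica D **145**, 233 (2000).

[8] B. Sandstede and A. Scheel, Nonlinearity **13**, 1465 (2000).

[9] G. Faye, M. Holzer, A. Scheel and L. Siemer, arXiv:2009.02106 (2020).

[10] B. Sandstede, *Stability of travelling waves*, in *Handbook of Dynamical Systems*, Vol. 2 (Elsevier, 2002).

[11] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer), Theorem 4.1.9.

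[12] I. I. Hirschman, Illinois J. Math. **11**, 145 (1967).

[13] A. G. Kulikovskii, J. Appl. Math. Mech. **30**, 180 (1966).
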